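\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\title{Ring loading beyond rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On an undirected ring, the optimum load~$L$ of an unsplittable routing exceeds the optimum load~$L^*$ of a split routing by~$O(D)$, where~$D$ is the largest demand. We study how far this phenomenon extends to other undirected networks. For networks of treewidth~$k$ and arbitrary demands we prove $L\leq L^*+k^{O(1)}D\log(2+L^*/D)$. The best earlier bound independent of the network size covered only treewidth two and lost a factor of two. For pathwidth~$k$ and demand values that divide one another we prove $L\leq L^*+k^{O(1)}D$. Nothing similar holds in general: for every~$\delta>0$ we construct undirected networks with unit demands and of size polynomial in~$L^*$ such that $L-L^*=\Omega\bigl((L^*)^{1/2-\delta}\bigr)$. Hence the polynomial dependence on~$k$ is necessary, and the exponent~$\frac12$ in the error of randomized rounding is optimal for undirected networks.
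\end{abstract}

\section{Introduction}

Let~$G$ be an undirected network on~$n$ nodes. Each demand~$i$ has two terminals and a value~$d_i>0$, and~$D$ denotes the largest value. A \emph{split routing} distributes each demand over paths between its terminals, whereas an \emph{unsplittable routing} uses one path per demand. The \emph{load} of an edge is the total amount sent across it. We write~$L^*$ and~$L$ for the smallest possible maximum load of a split and of an unsplittable routing, respectively. If~$G$ is a cycle, computing~$L$ is the \textsc{Ring Loading Problem} of Cosares and Saniee~\cite{CS}. Our subject is the gap~$L-L^*$ on other networks.

\paragraph{Known results.}
For rings, Schrijver, Seymour, and Winkler~\cite{SSW} prove $L\leq L^*+\frac32D$. Skutella~\cite{Sku} lowers the constant to~$\frac{19}{14}$ and shows that it is at least~$\frac{11}{10}$. D\"aubel~\cite{Dau} obtains~$\frac{13}{10}$, and Unda~\cite{Unda} obtains~$\frac54$.

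Less is known once the network is not a ring. Alem\'an Espinosa and Kumar~\cite{AK} prove an additive bound of~$3.6D$ for outerplanar networks. Alem\'an Espinosa and Schlomberg~\cite{AS} improve it to~$2D$ and point out that no other nontrivial class of networks is known to admit an additive bound of~$O(D)$ for all demands. For series-parallel networks, that is, for treewidth two, Alem\'an Espinosa, Kumar, Poremba, and Shepherd~\cite{AKPS} prove $L\leq2L^*+7.2D$. They ask whether a bounded flow-cut gap always carries over to unsplittable routings, up to a constant factor and an additive~$O(D)$. Chekuri, Shepherd, and Weibel~\cite{CSW} had asked this for unit demands. Additive bounds are also known for special placements of the terminals, most notably for a single source~\cite{DGG}.

For arbitrary networks, the randomized rounding of Raghavan and Thompson~\cite{RT} gives
\begin{align}\label{eq:RT}
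L\leq L^*+O\bigl(\sqrt{L^*D\log n}+D\log n\bigr)\enspace.
\end{align}
With unit demands and $L^*\geq1$, the ratio~$L/L^*$ can be as large as $\Omega(\log\log n/\log\log\log n)$ in undirected networks~\cite{ACGKTZ}. We are not aware of an earlier undirected example in which~$(L-L^*)/D$ is more than polylogarithmic in~$n$.

\paragraph{Our contribution.}
Our main result says that on networks of bounded treewidth the loss caused by forbidding splitting is at most logarithmic in the load, whatever the size of the network.

\begin{theorem}\label{thm:tw}
Let~$G$ have treewidth at most~$k$ and let $0<\eps\leq\frac12$. For every split routing with loads~$x$ there is an unsplittable routing whose load on every edge~$e$ is at most
\[
(1+\eps)\,x(e)+O\bigl(k^{13}\log(1/\eps)\bigr)D\enspace.
\]
In particular, $L\leq L^*+O(k^{13})\,D\log(2+L^*/D)$.
\end{theorem}

The second statement is the case $\eps=1/(2+L^*/D)$ of the first. The case~$\eps=\frac12$ already answers the questions of~\cite{AKPS,CSW} for bounded treewidth. Both~$\eps$ and the logarithm disappear in the following setting.

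\begin{theorem}\label{thm:pw}
Let~$G$ have pathwidth at most~$k$, and let~$\Sigma$ be the sum of the distinct demand values. For every split routing with loads~$x$ there is an unsplittable routing with loads at most $x+O(k^9)\Sigma$. In particular, $L\leq L^*+O(k^9)D$ if of any two demand values one divides the other.
\end{theorem}

We have not tried to optimize the exponents. Some power of~$k$ is needed in both bounds on~$L-L^*$, since the gap can be a power of~$n$.

\begin{theorem}\label{thm:lower}
For every~$\delta>0$ there is a~$c>0$ such that, for every integer~$K\geq2$, some undirected network with unit demands and at most~$K^{1/c}$ nodes satisfies $L^*=K/2$ and $L\geq L^*+cK^{1/2-\delta}$.
\end{theorem}

Thus the exponent~$\frac12$ of~$L^*$ in~\eqref{eq:RT} cannot be lowered, even at the price of a factor~$n^{o(1)}$.

The upper bounds rest on crossovers. Skutella~\cite{Sku} combines two ring routings by passing from one to the other at a place where they are close. We let an individual demand pass from one of its two paths to the other. Many such crossovers are needed, and each of them consumes capacity. The necklace splitting theorem chooses all of them at once, and a counting argument forces them to be spread evenly over the network. This step is not constructive, and we make no claim about running time.

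\paragraph{Outline.}
Section~\ref{sec:prelim} reduces the problem to two paths per demand and provides the necklace argument. Section~\ref{sec:special} treats two special kinds of demands. We prove Theorem~\ref{thm:pw} in Section~\ref{sec:pw} and Theorem~\ref{thm:tw} in Section~\ref{sec:tw}. Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower} and can be read independently.

\section{Preliminaries}
\label{sec:prelim}

Graphs may have parallel edges. We allow routings along walks and count edges with multiplicity, since shortening a walk to a path increases no load. A \emph{flow} is a single-commodity flow that may use each edge in either direction and may ship negative amounts. Its load is its absolute value, so the load of a sum of flows is at most the sum of their loads.

\begin{fact}[Dinitz, Garg, and Goemans~\cite{DGG}]\label{fact:DGG}
Consider demands of value at most~$1$ with a common terminal~$u$, and a flow~$f$ in a graph~$F$ that ships each of them from its other terminal to~$u$. Then the demands can be routed unsplittably in~$F$ with loads at most~$|f|+1$.
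\end{fact}

A \emph{tree decomposition} assigns a set of nodes, called a bag, to each vertex of a tree. The ends of every edge must share a bag, and the bags containing any given node must form a nonempty subtree. If the tree is a path, we speak of a \emph{path decomposition}. Treewidth and pathwidth are the smallest achievable maximum bag size, minus one. In a path decomposition $B_1,B_2,\dots$ we fix for each edge a \emph{position}, the index of a bag containing both its ends.

An instance is \emph{halved} if all values lie in~$(\frac12,1]$ and each demand is split equally between two paths~$P^+$ and~$P^-$. Rounding one binary digit at a time, as in~\cite{LSV}, shows that such instances suffice.

\begin{observation}\label{obs:halved}
Let~$\kappa\geq1$, and let~$x$ denote the loads of the given split routing.
\begin{enumerate}[(i)]
\item Suppose that, for every integer~$h\geq1$, every halved instance on~$G$ has an unsplittable routing with loads at most $(1+2^{-h})x+\kappa h$. Then every instance on~$G$ has one with loads at most $(1+\eps)x+O(\kappa\log(1/\eps))D$.
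\item Suppose that every halved instance on~$G$ with unit values has an unsplittable routing with loads at most~$x+\kappa$. Then every instance on~$G$ has one with loads at most $x+O(\kappa)\Sigma$.
\end{enumerate}
\end{observation}

\begin{proof}
For~(i), first let all values lie in~$(\frac12,1]$. By increasing the loads by at most~$1$, we may assume that the fractions in which the demands are split are multiples of~$2^{-b}$ for some large~$b$. For each demand, an even number of paths carry an odd multiple. Pair them up, take a fraction~$2^{-b}$ off both paths of each pair, and regard the amount removed as a new demand. Up to the scaling factor~$2^{1-b}$, the new demands form a halved instance. Round it with $h=h_0+b$, where $h_0=\lceil\log_2(2/\eps)\rceil$. Now all fractions are multiples of~$2^{1-b}$, and we continue down to~$b=1$. The claim follows from
\[
\prod_{b\geq1}(1+2^{-h_0-b})\leq1+\eps\qquad\text{and}\qquad\sum_{b\geq1}2^{1-b}(h_0+b)=O(h_0)\enspace.
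\]
In general, treat the values in each interval $(2^{-j-1}D,2^{-j}D]$ separately and sum a geometric series. For~(ii), apply the same procedure to each demand value separately.
\end{proof}

A \emph{word} is a finite, possibly empty, sequence of \emph{beads}, each with a color and a positive weight. Its \emph{gaps} are the places before, between, and after its beads. A \emph{signing} assigns~$+1$ or~$-1$ to each gap. A bead is \emph{cut} if its two gaps have different signs; otherwise it inherits their sign. Whenever we give a word to a demand, all its beads have the value of the demand as their weight.

\begin{definition}
A signing of a collection of words is \emph{fair} if the following holds for each color: at most one bead of the color is cut, and the uncut beads of either sign make up at most half of the total weight of the color.
\end{definition}

Fairness is not affected by reversing a word. The next lemma is a form of necklace splitting; compare~\cite{AW,AMS}. What matters to us is that the cuts are in beads of distinct colors.

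\begin{lemma}\label{lem:necklace}
Let $W_1,\dots,W_m$ be words and $\eta_1,\dots,\eta_m\in\{\pm1\}$. There is a fair signing with $\eta_i\tau_i=\eta_{i+1}\sigma_{i+1}$ for all~$i<m$, where~$\sigma_i$ and~$\tau_i$ are the first and the last sign of~$W_i$.
\end{lemma}

\begin{proof}
There are finitely many signings, and fairness is a closed condition on the weights. We may therefore perturb the weights so that, for each color, no signed sum of all its weights vanishes. Lay out the beads of $W_1,\dots,W_m$ as consecutive unit intervals. For each of the~$r$ colors, consider the function that equals~$\eta_i$ times the weight on each bead of that color in~$W_i$, and zero elsewhere. By the theorem of Hobby and Rice~\cite{HR}, for any~$r$ integrable functions on an interval there is a $\pm1$-valued function~$\chi$ with at most~$r$ sign changes that is orthogonal to all of them.

Because of the perturbation, $\chi$ must change sign in the interior of a bead of each color. So there is exactly one such change per color, and there are no others. Give each gap of~$W_i$ the sign~$\eta_i\chi$. By orthogonality, the total weights of the positive and the negative uncut beads of a color differ by at most the weight of its cut bead. Hence the signing is fair.
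\end{proof}

Finally, the following observation lets us get rid of auxiliary edges.

\begin{observation}\label{obs:surplus}
Suppose that demands of value at most~$1$ and of total value at most~$\xi+\kappa$ are to be sent from~$a$ to~$b$, and that we are given $a$-$b$-paths carrying a total amount of~$\xi$. After setting aside a \emph{surplus} of demands of total value at most~$\kappa+1$, the others can be split proportionally over these paths without exceeding the given amounts.
\end{observation}

\section{Dealing with two special kinds of demands}
\label{sec:special}

We begin with demands whose terminals are adjacent. They can be rounded by a sweep in the spirit of Beck and Fiala~\cite{BF}, built from the following operation.

Consider a split routing in which some non-overlapping subwalks of the walks are \emph{marked}. Each marked subwalk has one of~$p$ \emph{types}, and subwalks of the same type have the same first and the same last node. The \emph{skeleton} of a walk is obtained by replacing each marked subwalk by its type.

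\begin{observation}\label{obs:mix}
There is a split routing in which every demand uses only skeletons that it used before, and all but~$p$ demands use a single skeleton. Its marked subwalks are among the old ones, and the load caused by marked subwalks is unchanged.
\end{observation}

\begin{proof}
Regard the fractions with which the demands use their skeletons as nonnegative variables. Impose one equation per demand, and~$p$ equations that preserve the total amount sent along each type. A basic solution has at most~$p$ demands with more than one skeleton. Fill each occurrence of a type independently with a random old subwalk of that type, chosen in proportion to the amount it carried.
\end{proof}

\begin{lemma}\label{lem:sweep}
Let~$H$ have a path decomposition with bags of size at most~$w$. If~$D\leq1$ and the terminals of every demand are adjacent, then any split routing can be made unsplittable while increasing each load by~$O(w^2)$.
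\end{lemma}

\begin{proof}
Number the edges $e_1,\dots,e_m$ in order of position. Let~$S_j$ consist of the nodes incident both with an edge of $\{e_1,\dots,e_j\}$ and with an edge of $\{e_j,\dots,e_m\}$. This set lies in a bag, so~$|S_j|\leq w$. Assign each demand to an edge joining its terminals.

For the demands assigned to~$e_j$, mark the maximal subpaths within $\{e_1,\dots,e_j\}$, called left subpaths, and those within $\{e_{j+1},\dots,e_m\}$, called right subpaths. Their ends lie in~$S_j$. Let the type record the ends and the side, and apply Observation~\ref{obs:mix}. Route the at most~$2w^2$ exceptional demands along~$e_j$. Every other demand has a single skeleton and thus breaks up into left and right demands, which we call \emph{born at~$j$}. By symmetry it suffices to round the right demands. We use only that those born at~$j$ have their terminals in~$S_j$ and are routed within $\{e_j,\dots,e_m\}$.

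For $j=1,\dots,m$, consider the right demands born at~$j$ or earlier. Mark each traversal of~$e_j$ and each maximal subwalk within $\{e_{j+1},\dots,e_m\}$. The latter have their ends in~$S_j$, so~$w^2+2$ types suffice. Apply Observation~\ref{obs:mix}. The loads of $e_j,\dots,e_m$ do not change. Moreover, all but~$w^2+2$ demands now traverse~$e_j$ a fixed number of times. These numbers stay fixed, since~$e_j$ is part of the skeleton in all later steps.

At the end, choose any of the walks of each demand and shorten it to a path. The load of~$e_j$ exceeds its initial value by at most~$w^2+2$.
\end{proof}

Demands of the second kind start at many different places and have to choose between the same two destinations.

\begin{definition}
A \emph{fan} with \emph{hubs}~$u^+,u^-$ consists of members~$i$, each with a value $d_i\in(\frac12,1]$ and two paths~$P_i^\pm$ from~$a_i^\pm$ to~$u^\pm$. A \emph{base} of the fan is a connected subgraph that contains all nodes~$a_i^\pm$, as well as an edge~$a_i^+a_i^-$ whenever these two nodes differ.
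\end{definition}

Let~$x^\pm$ be the loads obtained by sending~$d_i/2$ along each path~$P_i^\pm$.

\begin{lemma}\label{lem:fan}
Consider a fan with base~$Y$ and an integer~$h\geq1$. The members can be given words such that the following holds for every fair signing, with first signs~$\sigma_i$ and last signs~$\tau_i$.
\begin{enumerate}[(i)]
\item The members can be routed unsplittably from~$a_i^{\sigma_i}$ to~$a_i^{\tau_i}$ within~$Y$ with loads~$O(h)$.
\item For either sign~$\tau$, the members with~$\tau_i=\tau$ can be shipped from their nodes~$a_i^\tau$ to~$u^\tau$ by the sum of three flows. The first has loads at most~$(1+2^{-h})x^\tau$. The second lies in~$Y$ and has loads~$O(h)$. The third, called the \emph{remainder}, ships an amount in~$[-1,1]$ from a node of~$Y$ to~$u^\tau$ and may be routed in any way.
\end{enumerate}
\end{lemma}

\begin{proof}
Group the members into \emph{atoms} according to the ordered pair~$(a_i^+,a_i^-)$. Take a closed walk in~$Y$ that traverses each edge once in each direction. Attach each atom to a traversal from~$a_i^+$ to~$a_i^-$, or to a visit of~$a_i^+$ if the two nodes coincide. This orders the atoms.

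Let~$g=h+2$. For $\ell=0,\dots,g$, divide the atoms into \emph{blocks of level~$\ell$}, each consisting of~$2^\ell$ consecutive atoms, except that the last block may be smaller. Each block determines a subwalk, extending from its first to its last atom, and subwalks of the same level do not overlap. Use one color per level and block. The word of member~$i$ lists the colors of its blocks of levels $0,\dots,g$.

If~$\sigma_i\neq\tau_i$, then the word of~$i$ has a cut bead. This happens for at most~$g+1$ members of each atom, which proves~(i).

We prove~(ii) for~$\tau=+1$. Member~$i$ supplies~$d_i(1+\tau_i)/2$ at~$a_i^+$. After sending~$d_i/2$ along each~$P_i^+$, it remains to ship the signed supplies~$d_i\tau_i/2$. Let~$\tau_i^\ell$ be the sign following the bead of level~$\ell$, and call~$d_i\tau_i^\ell/2$ the supply of level~$\ell$. Thus~$\tau_i^g=\tau_i$. By fairness, the supplies of level~$\ell$ in a block of level~$\ell$ sum to a number in~$[-1,1]$.

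We gather these supplies at one node of the subwalk of the block, by induction on~$\ell$. For~$\ell=0$ they are at one node already. For~$\ell>0$ they agree with the supplies of level~$\ell-1$, apart from a correction of absolute value at most~$1$ for the member whose bead is cut. So we only have to move this correction and the totals of at most two smaller blocks along the subwalk. Each level adds~$O(1)$ to the loads of~$Y$.

Finally, consider a block of level~$g$ with~$2^g$ atoms. Using its subwalk, divide its total evenly among~$2^g$ members, and send these shares along their paths~$P_i^+$. Each share has absolute value at most $2^{-g}\leq2^{-h}d_i/2$. The total of the one block that may be smaller is the remainder.
\end{proof}

\section{Networks of bounded pathwidth}
\label{sec:pw}

Throughout this section, $H$ is a graph with a path decomposition $B_1,B_2,\dots$ whose bags have size at most~$w$. We first look for bags at which a demand can cheaply change from one path to another.

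Let~$C$ be a connected induced subgraph. The indices~$j$ with $B_j\cap C\neq\emptyset$ form an interval~$J(C)$, and we call $\max_j|B_j\cap C|$ the \emph{width} of~$C$. For an interval~$I\subseteq J(C)$, let~$C[I]$ consist of the nodes of~$C$ in the bags indexed by~$I$ and the edges of~$C$ with position in~$I$.

\begin{lemma}\label{lem:cells}
There are indices $\min J(C)=r_0\leq r_1<\dots<r_m\leq r_{m+1}=\max J(C)$ with the following properties, where $Z_a=C\cap(B_{r_a}\cup B_{r_{a+1}})$ and $Z=Z_0\cup\dots\cup Z_m$.
\begin{enumerate}[(i)]
\item Every component of~$C-Z$ has smaller width than~$C$.
\item There are connected subgraphs $X_0,\dots,X_m$ of~$C$ with $X_a\supseteq C[[r_a,r_{a+1}]]$ such that each edge lies in at most three of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an interval~$I$ \emph{good} if, for some~$j\in I$, the set~$B_j\cap C$ has maximum size and lies in one component of~$C[I]$. Supersets of good intervals are good. Repeatedly remove the shortest good initial interval from~$J(C)$. This gives intervals $I_1,\dots,I_m$ and a possibly empty rest~$I_{m+1}$ that is not good. Set $r_a=\max I_a$ for $1\leq a\leq m$.

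If~$C'$ is a component of~$C-Z$, then~$J(C')$ contains no~$r_a$ and hence is not good. As~$C'$ is a connected subgraph of~$C[J(C')]$, it contains no set~$B_j\cap C$ of maximum size. This proves~(i).

For $1\leq a\leq m$, let~$j_a$ and the component~$F_a$ of~$C[I_a]$ witness that~$I_a$ is good. Set $j_0=r_0$ and $j_{m+1}=j_{m+2}=r_{m+1}$, and let the corresponding~$F_a$ be empty. Define
\[
X_a=F_a\cup C[[j_a,j_{a+2}]]\cup F_{a+2}\enspace.
\]
Consider a path in~$C$ between two nodes of~$C[[j_a,j_{a+2}]]$. Each maximal subpath with positions below~$j_a$ has both ends in~$B_{j_a}$ and can be replaced by a path in~$F_a$. Positions above~$j_{a+2}$ are handled in the same way. Hence~$X_a$ is connected. Its edges have positions in $I_a\cup I_{a+1}\cup I_{a+2}$, where undefined intervals are empty. This proves~(ii).
\end{proof}

We apply the lemma recursively. The components of~$H$ are \emph{clusters}, and if~$C$ is a cluster, then so is every component of~$C-Z$. Each node lies in at most~$w$ clusters. We refer to the interval~$[r_a,r_{a+1}]$ as \emph{cell~$a$} of~$C$.

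The set~$N(C)$ of neighbors of~$C$ outside~$C$ has size at most~$2w$. Indeed, such a neighbor belongs to the set~$Z$ of a cluster containing~$C$, and so lies in a bag with index outside~$J(C)$. It also shares a bag with a node of~$C$. It therefore lies in the first or the last bag of~$J(C)$.

We enlarge~$X_a$ by the edges between~$C$ and~$N(C)$ whose position lies in cell~$a$. It remains connected, and~$X_a$ meets~$X_{a+1}$. Over all clusters, each edge of~$H$ lies in~$O(w)$ of these subgraphs.

For every cluster~$C$ we now add new \emph{shortcut edges}: one for each pair of nodes in each set~$Z_a$, and one for each pair in~$N(C)$. Call the resulting graph~$\hat H$. Let~$\hat X_a$ be~$X_a$ with the shortcut edges for~$Z_a$, and let~$\hat C$ be the union of all~$\hat X_a$ and the shortcut edges for~$N(C)$.

\begin{observation}\label{obs:shortcuts}
The graph~$\hat H$ has a path decomposition with bags of size~$O(w^3)$. Each shortcut edge has a \emph{substitute} path in~$H$ with the same ends, such that each edge of~$H$ lies on~$O(w^3)$ substitutes.
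\end{observation}

\begin{proof}
Add~$Z_a$ to all bags of cell~$a$, and~$N(C)$ to all bags of~$J(C)$. Each bag meets at most~$w^2$ clusters, and each of these adds~$O(w)$ nodes. Choose the substitutes in~$X_a$ and in~$\bigcup_aX_a$, respectively.
\end{proof}

In Section~\ref{sec:tw} the graph~$H$ will see only a portion of the two paths of a demand. The next definition allows for this.

\begin{definition}
A \emph{hop} consists of a value in~$(\frac12,1]$ and two paths~$P^+,P^-$ in~$H$ whose first nodes are equal or adjacent, and whose last nodes are equal or adjacent.
\end{definition}

The following lemma is the main step in the proofs of both upper bounds.

\begin{lemma}\label{lem:words}
Consider a set of hops, let~$x$ be the loads obtained by splitting each hop equally between its paths, and let~$h\geq1$ be an integer. The hops can be given words such that, for every fair signing, there is an unsplittable routing with loads at most $(1+2^{-h})x+O(w^9h)$ in which each hop with first sign~$\sigma$ and last sign~$\tau$ travels from the first node of~$P^\sigma$ to the last node of~$P^\tau$.
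\end{lemma}

\begin{proof}
\emph{Step~1: Straightening the paths.}
Assign each hop to a minimal cluster~$C$ containing one of its paths. Call this path~$Q$ and the other one~$P$. The hop is \emph{inner} if~$P$ also lies in~$C$, and \emph{outer} otherwise.

Let~$\alpha$ be a cell of~$C$ containing the position of an edge between the two first nodes or, if they coincide, the index of a bag containing that node. Then~$X_\alpha$ contains these nodes and this edge. Define~$\beta$ in the same way from the last nodes. By reversing the hop, and later its word, we may assume~$\alpha\leq\beta$. We call~$[\alpha,\beta]$ the \emph{span} of the hop.

By minimality of~$C$, the path~$Q$ meets~$Z$. Let~$z_\alpha$ and~$z_{\beta+1}$ be its first and last node in~$Z$. A node of~$C-Z$ occurs only in bags interior to a single cell. Hence~$z_\alpha\in Z_\alpha$, and the part of~$Q$ before~$z_\alpha$ lies in~$X_\alpha$. Likewise~$z_{\beta+1}\in Z_\beta$, and the part after it lies in~$X_\beta$. For $\alpha<a\leq\beta$, let~$z_a$ be the first node of~$Q$ in~$B_{r_a}$ at or after~$z_{a-1}$. It exists because a path meets every bag between two bags that it meets. Now $z_a,z_{a+1}\in Z_a$ for all~$a$ in the span. If these nodes differ, replace the subpath between them by the shortcut edge in~$\hat X_a$.

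For an inner hop, treat~$P$ in the same way. For an outer hop, let~$u$ and~$u'$ be the first and last node of~$P$ outside~$C$. Both lie in~$N(C)$, and if they differ we replace the subpath between them by the shortcut edge for~$N(C)$. Then~$P$ lies in~$\hat C$. Let~$\hat x$ be the loads in~$\hat H$ of the modified hops, split equally.

Two hops belong to the same \emph{class} if they have the same cluster, their paths~$Q$ have the same sign, and they are either both inner or both outer with the same node~$u$. Each cluster has~$O(w)$ classes. In Steps~2 to~4 we work within one class. Different classes use different colors.

\emph{Step~2: Reserving hops.}
Let $M=32w^2$ and $c_0=-1$. For as long as possible, \emph{select} the smallest cell~$c_j$ such that at least~$M$ hops have their span in~$(c_{j-1},c_j]$. Fewer than~$M$ hops have their span in~$(c_{j-1},c_j)$. \emph{Reserve for~$j$} exactly~$M$ hops with span in~$(c_{j-1},c_j]$, including all of the latter. Let~$c_p$ be the last cell defined. Also reserve the fewer than~$M$ hops whose span lies beyond~$c_p$.

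A reserved hop gets the empty word. We route it within the union of the graphs~$X_a$ of its span, which is connected and contains its four end nodes. Each~$X_a$ is used by at most~$M$ reserved hops. The span of every other hop contains a selected cell.

\emph{Step~3: The words.}
For $1\leq j\leq p$, let~$Y_j$ be the union of the graphs~$\hat X_a$ with $c_{j-1}<a\leq c_{j+1}$, where~$c_{p+1}$ is the last cell of~$C$. It is connected, and each cell contributes to at most two of the~$Y_j$.

Consider a hop that is not reserved and a selected cell~$c_j$ in its span. The \emph{state} of the hop at~$j$ is a pair of nodes, one on each path. On~$Q$, and on~$P$ if the hop is inner, take the respective node~$z_{c_j}$. On the path~$P$ of an outer hop, take~$u$. The states cut the hop into a \emph{head}, a sequence of \emph{links} between consecutive states, and a \emph{tail}. Heads ending at~$j$, and links and tails starting at~$j$, lie in~$Y_j$. The only exception is the part on~$P$ of an outer hop, which lies in~$\hat C$ for a head or tail and is the single node~$u$ for a link.

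The heads that end in the same state at~$j$ form a fan with base~$Y_j$. So do the reversed tails that start in the same state at~$j$. This gives~$O(w^2)$ fans for each~$j$. Apply Lemma~\ref{lem:fan} to each of them with its own set of colors. Give each link one bead, whose color records~$j$ and both states; there are~$O(w^4)$ such colors for each~$j$. The word of the hop is the word of its head, followed by the beads of its links and the reversed word of its tail.

\emph{Step~4: Routing in~$\hat H$.}
Fix a fair signing. Each state corresponds to a gap, and the sign of this gap selects one of its two nodes. We route the hop through the selected nodes.

Consider the uncut links of one color and one sign. By fairness they have at most half the total value of the links of that color. They can thus be shipped by the flow that these links contribute to~$\hat x$ on their paths of this sign. Fact~\ref{fact:DGG} makes this flow unsplittable within~$Y_j$. In an inner class, route each cut link along any path in~$Y_j$.

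For each fan, first apply Lemma~\ref{lem:fan}\,(i). For every hub in~$Z_{c_j}$, take the flow of Lemma~\ref{lem:fan}\,(ii), route its remainder in~$Y_j$, and apply Fact~\ref{fact:DGG} within~$Y_j$.

In an outer class it remains to deal with the hub~$u$ and with the cut links, each of which must travel between~$u$ and a node of~$Y_j$. There are at most~$2w$ states at each~$j$. Hence there are at most~$4w$ remainders and~$4w^2$ cut links for~$j$, of total absolute value at most~$8w^2$. Each hop reserved for~$j$ contributes to~$\hat x$ a flow of at least~$\frac14$ along~$P$ from a node of~$Y_j$ to~$u$, and we have not used this contribution. As $M/4=8w^2$, we can move the remainders and cut links within~$Y_j$ to the starts of these paths and ship them from there to~$u$. Add up all flows to~$u$ in the class, and apply Fact~\ref{fact:DGG} once, within~$\hat C$.

Beyond $(1+2^{-h})\hat x$, a class puts a load of~$O(w^2)$ on each~$X_a$, of~$O(w^4h)$ on each~$Y_j$, and of at most~$1$ on~$\hat C$. Each edge is affected by~$O(w^2)$ classes. So the loads in~$\hat H$ are at most $(1+2^{-h})\hat x+O(w^6h)$.

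\emph{Step~5: Returning to~$H$.}
Regard each traversal of a shortcut edge as a demand of its own. Apply Observation~\ref{obs:surplus} with the subpaths that this edge replaced in Step~1, their amounts scaled by~$1+2^{-h}$, and send the surplus along the substitute. The total loads are now at most $(1+2^{-h})x+O(w^9h)$ on~$H$ and zero on the shortcut edges. The split demands have adjacent terminals in~$\hat H$. By Lemma~\ref{lem:sweep} and Observation~\ref{obs:shortcuts} they can be made unsplittable with an increase of~$O(w^6)$ on each edge of~$\hat H$. Replacing shortcut edges by their substitutes adds~$O(w^9)$.
\end{proof}

The parameter~$h$ entered only through the fans. For equal values, an Euler tour balances the fans without using any beads.

\begin{proof}[Proof of Theorem~\ref{thm:pw}]
By Observation~\ref{obs:halved}\,(ii), consider a halved instance with unit values. Follow the proof of Lemma~\ref{lem:words} with~$H=G$ and~$w=k+1$, the hops being the demands, but give empty words to all heads and tails. Then part~(i) of Lemma~\ref{lem:fan} is trivial. We find one fair signing for which part~(ii) holds with~$x^\tau$ in place of $(1+2^{-h})x^\tau$ and with~$O(1)$ in place of~$O(h)$. Steps~4 and~5 then give loads at most~$x+O(w^9)$.

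Form an auxiliary graph from disjoint rooted trees, namely a copy of a spanning tree of the base of each fan. For each hop that is not reserved, add a \emph{hop edge} from its first node in the tree of its head to its last node in the tree of its tail. Working from the leaves upwards, double some tree edges so that all nodes other than the roots have even degree. Join each root to a common new node by one or two edges, making its degree even. The graph now has an Euler tour starting at the new node.

List the words of the hops in the order of the tour. If a hop edge is traversed forwards, set~$\eta_i=1$. Otherwise set~$\eta_i=-1$ and reverse the word. Apply Lemma~\ref{lem:necklace}. Each stretch of the tour before, between, or after the hop edges receives a well-defined number in~$\{\pm1\}$, namely~$\eta_i$ times the adjacent sign of an adjacent word. Send this amount along the stretch.

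At each node in the tree of a fan of heads, the net inflow is now the sum of the signs of the members located there. For a fan of tails, this sum is the net outflow. Each tree edge carries at most~$2$, and so does the connection from each root to the new node. Hence, in every fan, the supplies~$\tau_i/2$ can be gathered at the root with loads at most~$1$, and their sum lies in~$[-1,1]$. The same holds for the supplies~$-\tau_i/2$. This is the required form of Lemma~\ref{lem:fan}\,(ii).

Finally, if the demand values divide one another, then~$\Sigma\leq2D$.
\end{proof}

\section{Networks of bounded treewidth}
\label{sec:tw}

Consider a tree decomposition with tree~$T$ and bags~$V_t$. The \emph{adhesion} of a tree edge~$f=tt'$ is $A_f=V_t\cap V_{t'}$. The \emph{torso} at~$t$ is obtained from~$G[V_t]$ by turning the adhesion of each tree edge at~$t$ into a clique. We use a structure theorem of Boja\'nczyk and Pilipczuk~\cite{BP}, in the form given by Geniet and Giocanti~\cite[Lemma~5.1]{GG}.

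\begin{fact}\label{fact:BP}
Every connected graph~$G$ of treewidth at most~$k$ has a tree decomposition whose torsos have pathwidth at most~$3k+1$, together with an $a$-$b$-path~$R_{f,ab}$ in~$G$ for each tree edge~$f$ and each pair $a,b\in A_f$, such that each edge of~$G$ lies on~$O(k^4)$ of these paths.
\end{fact}

Assign each edge of~$G$ to one bag containing its ends. Let~$H_t$ be the graph on~$V_t$ consisting of the edges assigned to~$t$ and one \emph{virtual edge}~$(f,ab)$ for each tree edge~$f$ at~$t$ and each pair~$a,b\in A_f$. Up to parallel edges, $H_t$ is the torso.

A path of~$G$ with both ends in~$V_t$ falls into segments at its nodes in~$V_t$. Each segment is either an edge assigned to~$t$, or it joins two nodes~$a,b$ of an adhesion~$A_f$ using only edges assigned to the far side of~$f$. Replacing each segment of the second kind by~$(f,ab)$ gives the \emph{projection} of the path to~$H_t$.

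\begin{proof}[Proof of Theorem~\ref{thm:tw}]
We may assume that~$G$ is connected. By Observation~\ref{obs:halved}\,(i), it suffices to round a halved instance with loads at most $(1+2^{-h})x+O(k^{13}h)$.

For each demand, choose a path $t_0,\dots,t_r$ in~$T$ from a bag containing its first terminal to a bag containing its second. Each of its two paths meets the adhesions of $t_0t_1,\dots,t_{r-1}t_r$ in this order; cut it at the first node in each adhesion at or after the previous cut. The two pieces with index~$j\in\{0,\dots,r\}$ have their ends in~$V_{t_j}$, and their projections form a hop in~$H_{t_j}$.

Apply Lemma~\ref{lem:words} to each~$H_t$, with $w=3k+2$ and a separate set of colors. List all words so that those of each demand appear consecutively and in order, and apply Lemma~\ref{lem:necklace} with all~$\eta_i=1$. Consecutive hops of a demand get the same sign where they meet, so their routes fit together. It remains to eliminate the virtual edges.

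A demand is \emph{pending from~$t$ to~$t'$}, for a tree edge~$f=tt'$, if its terminals lie in~$A_f$ and it comes with a split routing on the edges assigned to the side of~$t'$. Suppose that we have paths in~$G$ carrying certain amounts, and an unsplittable routing in~$H_t$ whose loads exceed those of their projections by at most~$\kappa$. We \emph{release} this routing as follows. Traversals of edges of~$G$ become final. To the traversals of each virtual edge~$(f,ab)$ we apply Observation~\ref{obs:surplus}, using the segments that project to this edge. The surplus gets the final route~$R_{f,ab}$, and the rest becomes pending from~$t$ across~$f$. Compared with the given paths, the sum of final and pending loads increases by at most~$\kappa$ on the edges assigned to~$t$, and by at most~$\kappa+1$ along each path~$R_{f,ab}$ with~$f$ at~$t$.

First release the routing from Lemma~\ref{lem:words} at every~$t$. Here the given paths are the pieces belonging to~$t$, with their amounts scaled by~$1+2^{-h}$, and $\kappa=O(k^9h)$.

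Root~$T$ and go through it from the leaves to the root. At~$t$, project all demands pending from the children of~$t$ to~$t$. Their terminals are adjacent in~$H_t$. Round them by Lemma~\ref{lem:sweep} and release the result, with~$\kappa=O(k^2)$. After this pass nothing is pending upwards.

Finally, go from the root to the leaves and treat the demands pending from the parent of~$t$ to~$t$ in the same way. Their projections avoid the virtual edges of the tree edge to the parent. Any traversal of such an edge is therefore surplus, and nothing new becomes pending upwards. At the end all routes are final.

There are at most three releases at each~$t$. By Fact~\ref{fact:BP}, the total increase on any edge is $O(k^4\cdot k^9h)$.
\end{proof}

\section{Deriving a lower bound for general networks}
\label{sec:lower}

We construct an instance in which each demand has two shortest paths, and in which every choice between them overloads a typical edge by about~$\sqrt K$. The difficulty in an undirected network is that demands could avoid the overloaded edges by detours. We make detours long by using convexity and alternating directions, as Hesse~\cite{Hes} does for shortcuts, and by nesting the construction, as Abboud and Bodwin~\cite{AB} and Abboud, Bodwin, and Pettie~\cite{ABP} do for spanners. Fix integers~$K,q\geq2$.

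\begin{definition}\label{def:gadget}
A \emph{gadget of length~$\ell$} is a graph with positive edge lengths, disjoint sets of~$m$ \emph{inputs} and~$m$ \emph{outputs}, and a family of \emph{canonical} paths from inputs to outputs, such that:
\begin{enumerate}[(i)]
\item Each edge lies on exactly~$K$ canonical paths. Each input and each output is an end of exactly~$K$ of them.
\item Canonical paths have length~$\ell$, and no walk from an input to an output is shorter.
\item If a walk of length~$\ell+t$ joins the ends of a canonical path~$P$, then the edges of~$P$ that it misses have total length at most~$qt$.
\end{enumerate}
\end{definition}

A \emph{basic gadget} has inputs~$(z,i)$, outputs~$(z,j)$, and nodes~$u_a,v_b$, where all indices range over $\{1,\dots,K\}$. It depends on permutations~$\pi_z$ and~$\rho_z$ of this set. Join input~$(z,i)$ to~$u_{\pi_z(i)}$, output~$(z,j)$ to~$v_{\rho_z(j)}$, and every~$u_a$ to every~$v_b$. These \emph{basic edges} have length~$1$. The canonical path~$(z,i,j)$ is the unique path of length~$3$ from input~$(z,i)$ to output~$(z,j)$. Any other walk between these nodes has length at least~$5$, so this is a gadget of length~$3$.

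\begin{lemma}\label{lem:nest}
From a gadget of length~$\ell$ with~$m$ inputs one can build a gadget of length~$(2q-1)\ell$ by joining $q(qm^2+1)^4$ copies with additional edges. Each new canonical path passes through~$q$ copies, and each canonical path of each copy is part of exactly one new canonical path.
\end{lemma}

\begin{proof}
Number both the inputs and the outputs from~$1$ to~$m$, and let~$\mu=qm^2+1$. Take~$q$ layers, each containing one copy for every~$g\in\mathbb Z_\mu^4$. In odd layers the inputs are called \emph{entries} and the outputs \emph{exits}. In even layers the roles are exchanged. For~$j<q$, join exit~$b$ of copy~$g$ in layer~$j$ to entry~$b$ of the copy
\[
g+(b,b^2,0,0)\quad\text{if $j$ is odd,}\qquad\qquad g+(0,0,b,b^2)\quad\text{if $j$ is even,}
\]
in layer~$j+1$. These new edges have length~$\ell$. The new inputs are the entries of layer~$1$, and the new outputs are the exits of layer~$q$. For each~$g$ and each old canonical path, say from~$a$ to~$b$, there is a new canonical path. It starts in copy~$g$ of layer~$1$ and traverses the old path alternately forwards and backwards. By translation invariance each canonical path of each copy is used exactly once, and~(i) follows.

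A walk from an input to an output crosses each layer from an entry to an exit of some copy, and it uses at least~$q-1$ new edges. This gives~(ii). If it uses more new edges, then by parity it uses at least~$q+1$. In this case~$t\geq2\ell$, and~(iii) holds because $qt\geq(2q-1)\ell$.

Suppose that it uses exactly~$q-1$ new edges and joins the ends of the canonical path described above. Let $b_1,\dots,b_s$ be the exits by which it leaves odd layers along new edges. Comparing displacements gives $\sum b_i=sb$ and $\sum b_i^2=sb^2$ modulo~$\mu$, and hence as integers. So $\sum(b_i-b)^2=0$. The same argument applies to even layers. The walk therefore uses the same new edges as the canonical path, and~(iii) follows by summing over the~$q$ copies.
\end{proof}

Fix an integer~$r\geq1$, set $q=\lceil(1152K^4)^{1/r}\rceil$, and apply Lemma~\ref{lem:nest} $r$~times, starting from a basic gadget. For fixed~$r$, the resulting gadget~$\Gamma$ has size polynomial in~$K$. Let~$N$ be its number of canonical paths. It contains~$Nq^r/K^3$ basic gadgets and has length
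\begin{align}\label{eq:length}
\ell=3(2q-1)^r\leq3\cdot2^rq^r\enspace.
\end{align}
The construction uses only which inputs and outputs of a copy are joined by canonical paths. We may therefore choose different permutations in each basic gadget. For an assignment~$\sigma$ of signs to the canonical paths of~$\Gamma$, let~$\sigma(e)$ be the sum of the signs of the paths through~$e$.

\begin{lemma}\label{lem:discrepancy}
The permutations can be chosen such that $\sum_{e\text{ basic}}|\sigma(e)|\geq Nq^r/(16\sqrt K)$ for every~$\sigma$.
\end{lemma}

\begin{proof}
Choose all permutations independently and uniformly at random. This does not affect which canonical path of~$\Gamma$ contains the path~$(z,i,j)$ of a given basic gadget. Fix~$\sigma$ and a basic gadget. We claim that the sum of~$|\sigma(e)|$ over its edges has expectation at least~$K^{5/2}/8$.

Let~$\beta_z$ be the average sign of the~$K^2$ paths~$(z,i,j)$ with first index~$z$. The edges at the inputs contribute at least $K^2\sum_z|\beta_z|$, which suffices if $\sum_z|\beta_z|\geq K/2$. Otherwise consider an edge~$e=u_av_b$. Then~$\sigma(e)$ is a sum of~$K$ independent signs with means~$\beta_z$. Its variance is $V=\sum_z(1-\beta_z^2)\geq K/2\geq1$, and its fourth central moment is at most $3V^2+4V\leq7V^2$. By H\"older's inequality,
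\[
\mathbb E|\sigma(e)|\geq\tfrac12\,\mathbb E\bigl|\sigma(e)-\mathbb E\sigma(e)\bigr|\geq\tfrac12\sqrt{V/7}\geq\tfrac18\sqrt K\enspace.
\]
Summing over the~$K^2$ edges~$u_av_b$ proves the claim.

The contributions of the~$Nq^r/K^3$ basic gadgets are independent and lie in~$[0,3K^3]$. By Hoeffding's inequality, their average is below~$K^{5/2}/16$ with probability at most $\exp\bigl(-Nq^r/(1152K^4)\bigr)\leq e^{-N}$. A union bound over the~$2^N$ assignments completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $r=\lceil4/\delta\rceil$ and choose~$\Gamma$ according to Lemma~\ref{lem:discrepancy}. The network consists of two identical copies~$\Gamma^+$ and~$\Gamma^-$, with corresponding inputs and corresponding outputs identified. For each canonical path~$P$ there is a unit demand between its ends. The edge lengths serve only for the analysis. By Definition~\ref{def:gadget} they sum to~$2N\ell/K$.

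Splitting each demand equally between the two copies~$P^\pm$ of its path gives load~$K/2$ on every edge. Every route of a demand maps to a walk in~$\Gamma$ and thus has length at least~$\ell$. Hence~$L^*=K/2$.

Consider an unsplittable routing with maximum load~$K/2+\Delta$, and let~$\ell+t_P$ be the length of the route of the demand belonging to~$P$. Summing length times load over all edges yields
\begin{align}\label{eq:excess}
\sum_Pt_P\leq2\Delta N\ell/K\enspace.
\end{align}
The route contains a subpath from an input to an output with no input or output in its interior. This subpath lies in a single copy~$\Gamma^{\sigma_P}$, and the rest of the route has length at most~$t_P$. By Definition~\ref{def:gadget}\,(iii), the route therefore misses at most~$(q+1)t_P$ basic edges of~$P^{\sigma_P}$.

On the other hand, one of the two copies of a basic edge~$e$ lies on $(K+|\sigma(e)|)/2$ of the paths~$P^{\sigma_P}$. At least $|\sigma(e)|/2-\Delta$ of the corresponding routes must miss it. As~$\Gamma$ has at most~$N\ell/K$ basic edges, Lemma~\ref{lem:discrepancy} and~\eqref{eq:excess} give
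\[
\frac{Nq^r}{32\sqrt K}-\frac{\Delta N\ell}{K}\leq(q+1)\,\frac{2\Delta N\ell}{K}\enspace.
\]
With~\eqref{eq:length} we obtain $\Delta\geq\sqrt K/\bigl(96\cdot2^r(2q+3)\bigr)$. The theorem follows because~$q=O(K^\delta)$.
\end{proof}

\section{Conclusion}

Measured in units of~$D$, the gap~$L-L^*$ is at most logarithmic in the load on networks of bounded treewidth, while on general undirected networks of polynomial size it can be almost the square root of the load. We have not obtained a purely additive bound for arbitrary demand values, not even on series-parallel networks. The logarithm in Theorem~\ref{thm:tw} arises only in Lemma~\ref{lem:fan}, and we know of no example that requires it.

\begin{conjecture}
$L\leq L^*+k^{O(1)}D$ for all instances on networks of treewidth at most~$k$.
\end{conjecture}

It would also be interesting to find the routings of Theorems~\ref{thm:tw} and~\ref{thm:pw} in polynomial time, and to decide whether $L\leq L^*+O(D)$ holds for all planar networks. Our constants are large, so the results have no bearing on the exact constant for rings.

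\end{document}
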